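\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\err}{\operatorname{err}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\EE}{\mathbb E}
\title{Sharp stability for restricted subgraph counts,\\ and the two-class problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Wang and Yue determined when symmetrized counts of a graph $F$ across
$r\ge3$ vertex classes of prescribed sizes force $p$-quasirandomness. We find the
optimal quantitative form of their theorem in every case. A counting error $\delta$
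permits discrepancy of order exactly $\delta$ for unbalanced profiles and exactly
$\delta^{1/\kappa}$ for balanced ones, where $\kappa=\kappa(F,p)\ge3$ is an explicit
integer. We also treat two classes, which they left open. For every $F$ and all $p$
close to $1$ we classify all profiles other than the exact bisection, and we show
that the bisection is forcing once $F$ has enough edges. For cliques we classify
the non-bisection profiles at every density.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a simple graph with $m$ vertices and $e\ge1$ edges. Its
non-isolated vertices are $1,\dots,n$, with degrees $d_1,\dots,d_n$. A \emph{profile}
consists of $r\ge2$ positive integers $m_j$ with sum $m$ and positive reals
$\alpha_j$ with sum at most $1$. It is \emph{balanced} if $\alpha_j=m_j/m$ for all $j$.
For a graphon $W$, let $\widetilde\Psi_{F,W}$ be the symmetrization of
$\prod_{ij\in E(F)}W(x_i,x_j)$ in all $m$ variables. For $0<p<1$ put
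\[
\err(W)=\sup\Bigl|\int_{A_1^{m_1}\times\dots\times A_r^{m_r}}
(\widetilde\Psi_{F,W}-p^e)\Bigr|,
\]
the supremum being over disjoint sets $A_j\subseteq[0,1]$ of measure $|A_j|=\alpha_j$.
The test is \emph{forcing} if $\err(W)=0$ only for $W=p$. Equivalently, the
corresponding counts characterize $p$-quasirandom graph sequences
\cite[Lemma~3.3]{J26}.

\paragraph{Previous results.}
Building on \cite{SY,HL,JS,HHL,J26}, Wang, Wang and Yue \cite[Theorem~1.2]{WWY}
proved that \emph{for $r\ge3$ the test is forcing unless $e=1$ and the profile is
balanced}. Their theorem is qualitative. Good rates are known under the stronger
hypothesis that the count is correct in every vertex subset: polynomial by Conlon,
Fox and Sudakov \cite{CFS}, and linear by Yue \cite{Y}. We know of no earlier
polynomial bound for balanced profiles.

For $r=2$, Janson \cite{J26} settled the case $e=1$. He also proved forcing when
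$\alpha_1+\alpha_2<1$, and for all but finitely many $\alpha_1$ when
$\alpha_1+\alpha_2=1$. Among the remaining profiles, \cite{WWY} settles those whose
only bad index (Section~\ref{s:levels}) is $1$. It also shows that $K_3$ with
multiplicities $(2,1)$ and proportions $(1/3,2/3)$ is not forcing, and poses the
general two-class classification as its Problem~6.2.

\paragraph{Sharp stability.}
Let
\[
\omega(\delta)=\sup\{\|W-p\|_\square:\err(W)\le\delta\}.
\]
For $U,S\in[0,1]$ and $0\le k\le n$ put
\[
\psi_k(U,S)=\binom nk^{-1}\sum_{T\subseteq[n],\,|T|=k}
U^{e(T)}S^{e(T,T^c)}p^{e(T^c)},
\]
where the exponents count the edges of $F$ inside $T$, leaving $T$, and outside $T$.
For $e\ge2$, let $\kappa(F,p)$ be the least $k\ge2$ such that no $(U,S)\in[0,1]^2$
with $S\ne p$ makes $\psi_0,\dots,\psi_k$ an arithmetic progression. We shall see
that $3\le\kappa\le n$.

\begin{theorem}\label{t:main}
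Fix $F$, $0<p<1$ and a profile with $r\ge3$. As $\delta\to0$:
\begin{enumerate}
\item[(i)] if the profile is not balanced, then $\omega(\delta)=\Theta(\delta)$;
\item[(ii)] if it is balanced and $e\ge2$, then
$\omega(\delta)=\Theta(\delta^{1/\kappa(F,p)})$.
\end{enumerate}
For $e\ge2$ we have $\kappa=3$ if $F$ is a clique, if $F$ is $d$-regular with
$d<\frac49(n-1)$, or if $p$ is close enough to $1$ in terms of $F$. On the other
hand, $\kappa(K_{5,5},p)$ equals $4$ for $p^5\le7/27$ and $3$ otherwise.
\end{theorem}

In this notation, the positive part of \cite[Theorem~1.2]{WWY} says that
$\omega(\delta)\to0$. Corollary~\ref{c:lab} gives a polynomial bound for labelled
transversal counts as well.

The theorem transfers to graphs. Suppose that an $N$-vertex graph $G$ has counting
error at most $\delta N^m$ for classes of sizes $\lfloor\alpha_jN\rfloor$. Given sets
$A_j$, place the vertices independently in classes, with the probabilities that the
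$A_j$ define. Then correct the class sizes, moving $O(\sqrt N)$ vertices on average.
This gives $\err(W_G)\le\delta+O(N^{-1/2})$. Sampling graphs from a graphon transfers
the lower bounds.

\paragraph{Two classes.}
Now let $r=2$ and $(\alpha_1,\alpha_2)=(\alpha,1-\alpha)$. The \emph{bisection} is the
single profile with $m_1=m_2$ and $\alpha=1/2$. It exists only for even $m$.

\begin{theorem}\label{t:two}
There is an absolute constant $N_0$, and for each $F$ a number $p_0<1$, such that the
following holds for $p_0\le p<1$.
\begin{enumerate}
\item[(i)] A profile other than the bisection fails to be forcing exactly when
\begin{enumerate}
\item[(E1)] $e=1$ and $\alpha=m_1/m$; or
\item[(E2)] $n\le3$ and $(m_1-m\alpha)^2=m_1(1-\alpha)^2+m_2\alpha^2$; or
\item[(E3)] $m_1=m_2=3$, $\alpha=(5\pm\sqrt5)/10$, and $F$ has a component of odd
order (possibly an isolated vertex).
\end{enumerate}
In these three cases it fails for every $p\in(0,1)$.
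\item[(ii)] If $e\ge N_0$, then every profile, including the bisection, is forcing.
\end{enumerate}
\end{theorem}

Part (i) is false without a restriction on $p$, and part (ii) is false without a
restriction on $e$; see Remark~\ref{r:needed}.

\begin{theorem}\label{t:clique}
Let $F=K_m$ with $m\ge3$, and let $0<p<1$. Every two-class profile other than the
bisection is forcing, except for $m=3$, $(m_1,m_2)=(2,1)$, $\alpha=1/3$ and the same
profile with the classes exchanged.
\end{theorem}

We do not solve \cite[Problem~6.2]{WWY} in full. General $F$ at low density remains
open, as does the bisection outside Theorem~\ref{t:two}(ii). The number $p_0$ and the
implied constants in Theorem~\ref{t:main} come from compactness and are not explicit.

\paragraph{Method and credit.}
We use the decomposition into levels from \cite{HHL,J26} and the two-type polynomials
of \cite{JS}. Inverting the linear part of the two-point marginal, and using
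Grothendieck's inequality on nonlinear terms, are ideas from \cite{Y}. In the balanced
case level $1$ is uncontrolled, so we compare $W$ with an exact nonconstant model
(Section~\ref{s:local}). Small exceptional sets are not perturbations of a constant.
We treat them by rescaling (Section~\ref{s:small}), and they determine $\kappa$.

\section{Levels}\label{s:levels}

Constants depend only on $F$, $p$ and the profile unless stated otherwise. A
\emph{kernel} is a bounded symmetric measurable real function on $[0,1]^2$. For a
bounded function $\Gamma$ of $k$ variables put
\[
\|\Gamma\|=\sup_{|f_i|\le1}\Bigl|\int\Gamma(x)\,f_1(x_1)\cdots f_k(x_k)\,dx\Bigr|.
\]
For $k=2$ this is within a factor $4$ of the cut norm. The norm \emph{on $X\times Y$}
and the average $\EE_X$ use normalized measures. We use the counting lemma \cite{L} in
the following form. In an integral of bounded edge factors and vertex weights over a
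simple graph, replacing one edge factor changes the value by at most a constant times
the norm of the difference.

Let $\Psi_W$ be the symmetrization of $\prod_{ij\in E(F)}W(x_i,x_j)$ in
$x_1,\dots,x_n$. Let $T_kW(x_1,\dots,x_k)$ be its integral over the other variables,
and let $t_W(\phi)=\int\Psi_W\prod_i\phi(x_i)$. For bounded mean-zero functions put
\[
\ell_k(f_1,\dots,f_k)=\int T_kW\prod_if_i(x_i),\qquad \ell_k(f)=\ell_k(f,\dots,f).
\]
Then
\begin{equation}\label{e:taylor}
t_W(1+tf)=T_0W+\sum_{k=1}^n\binom nk\ell_k(f)t^k.
\end{equation}
Define $\Lambda_0=|T_0W-p^e|$ and
$\Lambda_k=\sup\{|\ell_k(f)|:\int f=0,\ |f|\le1\}$ for $1\le k\le n$. By polarization,
$|\ell_k(f_1,\dots,f_k)|\le C\Lambda_k\prod_i\|f_i\|_\infty$.

Define polynomials $E_k$ by $\prod_j(1+z_jt)^{m_j}=\sum_kE_k(z)t^k$. If
$\sum\alpha_j=1$, the set $\cK$ of \emph{bad indices} consists of those $k\in[m]$ for
which $E_k$ vanishes on the hyperplane $\sum\alpha_jz_j=0$. Otherwise
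$\cK=\varnothing$. We use three known facts.
\begin{enumerate}
\item[(F1)] For $r\ge3$, we have $\cK=\{1\}$ for balanced profiles and
$\cK=\varnothing$ otherwise \cite[Corollary~4.4]{WWY}.
\item[(F2)] The tests in Theorem~\ref{t:main}(i),(ii) are forcing
\cite[Theorem~1.2]{WWY}.
\item[(F3)] If $e\ge2$ and $\psi_0,\dots,\psi_n$ is an arithmetic progression, then
$U=S=p$ \cite[Theorem~3.4]{WWY}.
\end{enumerate}

The next lemma is a quantitative form of Janson's description of the nullspace
\cite{J26}.

\begin{lemma}\label{l:levels}
Up to constant factors, $\err(W)$ equals
$\sum_{0\le k\le n,\ k\notin\cK}\Lambda_k$.
\end{lemma}

\begin{proof}
The bound $\err(W)$ remains valid when the indicators of the $A_j$ are replaced by
functions $\phi_j\ge0$ with $\sum\phi_j\le1$ and $\int\phi_j=\alpha_j$. Indeed, in each
interval $I$ of a fine partition choose disjoint sets of measures $\int_I\phi_j$. The
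resulting indicators converge weakly to the $\phi_j$, and their tensor products
converge weakly too.

Given $k\notin\cK$, fix $z$ with $E_k(z)\ne0$, and with $\sum\alpha_jz_j=0$ if
$\sum\alpha_j=1$. Let $\int f=0$ and $|f|\le1$. The functions
$\phi_j=\alpha_j(1+tz_jf)$ are admissible for $t$ in a fixed interval around $0$. On
that interval the polynomial
\[
T_0W-p^e+\sum_{i=1}^nE_i(z)\binom ni\binom mi^{-1}\ell_i(f)\,t^i
\]
is therefore $O(\err(W))$. So are its coefficients, and hence
$\Lambda_k=O(\err(W))$.

Conversely, write $1_{A_j}=\alpha_j(1+f_j)$ and expand. The part of degree $k$ in the
$f_j$ is $O(\Lambda_k)$ for $k\le n$ and zero for $k>n$. It remains to see that it
vanishes for $k\in\cK$. If $r\ge3$, then by (F1) $k=1$ and $\sum m_jf_j=0$. If $r=2$,
then $f_j=z_jf$ with $\sum\alpha_jz_j=0$, and the part is a multiple of $E_k(z)=0$.
\end{proof}

\section{The structure near a constant}\label{s:local}

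Write $e_k$ for the elementary symmetric polynomials, and put
$\beta_0=e_2(d_1,\dots,d_n)/e$. Summing over all matchings $N$ of $F$, define
\[
\mu(t)=\sum_k\mu_kt^k=\sum_N(-\beta_0t^2)^{|N|}\prod_{i\in[n]\setminus V(N)}(1+d_it).
\]
Let $g(S)=\psi_1=\frac1n\sum_ip^{e-d_i}S^{d_i}$, and note that
$|g(S)-p^e|\ge p^{e-1}|S-p|$ for $S\ge0$. For a graphon $W$ let
$D(x)=\int W(x,y)\,dy$. Replacing all edges not at the root by $p$ gives, uniformly
in $x$,
\begin{equation}\label{e:T1}
T_1W(x)=g(D(x))+O(\|W-p\|).
\end{equation}
We write $u\oplus u$ for the kernel $u(x)+u(y)$.

\begin{proposition}\label{p:local}
For $0<p\le1$ there are $\eta,C>0$ with the following property. Let $W$ be a graphon
with $\|W-p\|\le\eta$, and let $\|u\|_\infty\le\eta$. Put
\[
\delta=\|T_2W-p^e-u\oplus u\|,\qquad \bar u=\int u,\qquad
\varepsilon=\|u-\bar u\|_1.
\]
Then
\begin{enumerate}
\item[(a)] $\|W-(T_0W)^{1/e}\|\le C(\delta+\varepsilon)$;
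\item[(b)] $\varepsilon^k\le C(\Lambda_k+\delta)$ whenever $3\le k\le n$ and
$\mu_k\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\lambda=ep^{e-1}/\binom n2$ and $M=1+3/\lambda$. We choose small constants
$\zeta,\tau,\eta$, in this order. Call a kernel $K$ \emph{flat} if $|K|\le M$ and
$\int|K(x,y)-p|\,dy\le\zeta$ for almost all $x$.

\emph{Step 1: for small $\zeta$, any two flat kernels satisfy}
\begin{equation}\label{e:inj}
\|K-K'\|\le C\|T_2K-T_2K'\|.
\end{equation}
Write $T_2(p+G)=p^e+LG+\mathcal N(G)$, where $\mathcal N$ collects the terms with at
least two factors $G$. With $G_1(x)=\int G(x,y)\,dy$, the linear part is
\[
LG=\lambda\Bigl(G+(n-2)\,G_1\oplus G_1+\binom{n-2}2\int G\Bigr).
\]
It acts as $\lambda\binom n2$ on constants, as $\lambda(n-1)$ on kernels $f\oplus f$
with $\int f=0$, and as $\lambda$ on kernels with zero row means. The projections onto
these three spaces are bounded, so $\|G\|\le C\|LG\|$.

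Let $G=K-p$ and $G'=K'-p$. Test $\mathcal N(G)-\mathcal N(G')$ against two functions
and telescope. In each resulting term some edge $ij$ carries $G-G'$. As $F$ is simple,
the term has the form
\[
\iint(G-G')(x_i,x_j)\int A(x_i,z)B(x_j,z)\,dz\,dx_i\,dx_j,
\]
where $z$ lists the other variables and $A,B$ are bounded. One of them, say $A$,
contains a factor $G$ or $G'$ on an edge with an endpoint in $z$. So
$\|A(x_i,\cdot)\|_2=O(\sqrt\zeta)$ uniformly in $x_i$. Grothendieck's inequality states
that, for Hilbert space valued functions,
\[
\Bigl|\iint H(x,y)\langle A_x,B_y\rangle\Bigr|
\le K_G\|H\|\sup_x\|A_x\|_2\sup_y\|B_y\|_2
\]
with $K_G$ absolute. Hence
$\|\mathcal N(G)-\mathcal N(G')\|\le C\sqrt\zeta\,\|G-G'\|$, and \eqref{e:inj} follows.

\emph{Step 2: $W$ is close to a flat kernel.}
Let $D_2(x,y)=\int W(x,z)W(z,y)\,dz$. In $T_2W(x,y)$ replace the edges avoiding both
roots by $p$. Each non-root then contributes $1$, $D(x)$, $D(y)$ or $D_2(x,y)$. Thus
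\[
T_2W(x,y)=p^e+\lambda(W(x,y)-p)+O\bigl(\eta+|D(x)-p|+|D(y)-p|+|D_2(x,y)-p^2|\bigr).
\]
Since $\|W-p\|\le\eta$, we have $\|D-p\|_1\le\eta$, and
$\int|D_2(x,y)-pD(x)|\,dy\le\eta$ for every $x$. Put $R=T_2W-p^e-u\oplus u$ and
$\widehat W=W-R/\lambda$. Then $|\widehat W|\le M$ and
\[
\int|\widehat W(x,y)-p|\,dy=O(\eta+|D(x)-p|).
\]
The function $\int R(x,y)\,dy=T_1W(x)-p^e-u(x)-\bar u$ has $L^1$ norm at most $\delta$.
Its modulus therefore exceeds $\eta$ only on a set $X$ with $|X|\le\delta/\eta$. By
\eqref{e:T1}, $D(x)=p+O(\eta)$ outside $X$. All implied constants so far are
independent of $\eta$.

Let $W'$ equal $p$ when an argument lies in $X$, and $\widehat W$ elsewhere. For small
$\eta$ the kernel $W'$ is flat, and $\|W'-W\|\le C\delta/\eta$.

\emph{Step 3: an exact model.}
Let $\cA_k$ be the Banach algebra of real power series in $k$ variables with the
$\ell^1$ norm on coefficients. For symmetric $\Phi\in\cA_2$ and $\rho\in\cA_1^*$,
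obtain $T_k^\rho\Phi\in\cA_k$ from $\Psi_\Phi\in\cA_n$ by applying $\rho$ in each of the
last $n-k$ variables. This is a continuous polynomial map of $(\Phi,\rho)$. Let
$\rho_0$ be evaluation at $0$. At $(p,\rho_0)$, the derivative of $T_2^\rho\Phi$ in
$\Phi$ is $L$ with integration replaced by $\rho_0$. It is invertible as in Step~1.
The implicit function theorem gives, for $(\tau,\rho)$ near $(0,\rho_0)$, a continuous
family $\Phi_{\tau,\rho}$ with $\Phi_{0,\rho_0}=p$ and
\begin{equation}\label{e:model}
T_2^\rho\Phi_{\tau,\rho}(s_1,s_2)=p^e+\tau(s_1+s_2).
\end{equation}
Fix $\tau>0$ so small that $\Phi_{\tau,\rho_0}$ is at distance less than
$\min(\zeta,p/2)$ from $p$ in $\cA_2$. Let $\rho$ be the distribution of $u/\tau$. For
$\eta<\tau/2$ it is within $\eta/\tau$ of $\rho_0$ in $\cA_1^*$. So for small $\eta$
the kernel
\[
W_u(x,y)=\Phi_{\tau,\rho}\bigl(u(x)/\tau,\,u(y)/\tau\bigr)
\]
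is flat, and $T_2W_u=p^e+u\oplus u$. Steps 1 and 2 and the counting lemma give
\begin{equation}\label{e:close}
\|W-W_u\|\le C\delta/\eta.
\end{equation}
Put $q=\Phi_{\tau,\rho}(\bar u/\tau,\bar u/\tau)\ge p/2$. Since $\Phi_{\tau,\rho}$ is
uniformly Lipschitz on $[-\frac12,\frac12]^2$, we have $\|W_u-q\|_1\le C\varepsilon$.
Once $\eta$ is fixed, both $\|W-q\|$ and $|T_0W-q^e|$ are thus
$O(\delta+\varepsilon)$. This proves (a).

\emph{Step 4: the levels of the model.}
Let $\xi_k$ be the coefficient of $s_1\cdots s_k$ in
$T_k^{\rho_0}\Phi_{\tau,\rho_0}$. By \eqref{e:model} we have
$\Phi_{\tau,\rho_0}(0,0)=p$, $\xi_1=\tau$ and $\xi_2=0$. Modulo squares of variables,
write
\[
\Phi_{\tau,\rho_0}=p(1+\gamma s_1)(1+\gamma s_2)(1-\beta s_1s_2).
\]
The product over the edges of $F$ is then
$p^e\prod_i(1+\gamma d_is_i)\prod_{ij\in E(F)}(1-\beta s_is_j)$ modulo squares. From
$\xi_1\ne0$ we get $\gamma\ne0$, and from $\xi_2=0$ we get $\beta=\gamma^2\beta_0$.
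Hence $\binom nk\xi_k=p^e\gamma^k\mu_k$.

Let $f$ be $\frac12\operatorname{sgn}(u-\bar u)$ minus its mean, so that $|f|\le1$ and
$\int f\,(u-\bar u)=\varepsilon/2$. To compute $\ell_k(f)$ for $W_u$, we may replace
$T_k^\rho\Phi_{\tau,\rho}$ by its $k$-fold mixed difference based at $\bar u/\tau$,
because each added term omits a variable. By the mean value theorem this difference is
\[
(\xi_k+o(1))\prod_{i\le k}\frac{u(x_i)-\bar u}{\tau}\qquad(\eta\to0),
\]
uniformly in $x$ and $u$. So $W_u$ has
$\ell_k(f)=(2^{-k}\xi_k+o(1))(\varepsilon/\tau)^k$. Fix $\eta$ small enough. Then
\eqref{e:close} and the counting lemma give (b).
\end{proof}

\section{Small exceptional sets}\label{s:small}

In this section $0<p\le1$. Put
\[
P(x)=\sum_k\binom nk\psi_k(U,S)\,x^k(1-x)^{n-k}=\sum_kP_kx^k,
\qquad P_k=\binom nk\sum_j(-1)^{k-j}\binom kj\psi_j.
\]
Thus $\psi_0,\dots,\psi_k$ is an arithmetic progression if and only if
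$P_2=\dots=P_k=0$. If $P_2=0$, then $2g(S)\ge p^e$, so $S>0$. For $S>0$ put $s=S/p$,
$w_i=s^{d_i}$ and $\beta=1-Up/S^2\le1$. The summand in the definition of $\psi_k$
equals $p^e(1-\beta)^{e(T)}\prod_{i\in T}w_i$. Expanding in $\beta$ gives
\begin{equation}\label{e:cluster}
p^{-e}P(x)=\sum_{H\subseteq E(F)}(-\beta)^{|H|}\prod_{i\in V(H)}w_ix
\prod_{i\in[n]\setminus V(H)}\bigl(1+(w_i-1)x\bigr),
\end{equation}
where $V(H)$ is the set of vertices covered by $H$. In particular, if $S\ne p$ and
$P_2=0$, then
\begin{equation}\label{e:beta}
\beta\sum_{ij\in E(F)}w_iw_j=e_2(w_1-1,\dots,w_n-1)>0.
\end{equation}

\begin{lemma}\label{l:sign}
Let $e\ge2$. Then $\mu_3\ne0$, and $P_3\ne0$ whenever $S<p$ and $P_2=0$. There is an
absolute $N_0$ such that for $e\ge N_0$ the same holds for $\mu_4$ and $P_4$.
\end{lemma}

\begin{proof}
We treat two cases together. In the first, $Q(t)=\mu(t)$, $a_i=d_i$ and
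$y_{ij}=\beta_0$. In the second, $Q(t)=p^{-e}P(-t)$, $a_i=1-w_i$ and
$y_{ij}=\beta w_iw_j$. In both, all $a_i$ and $y_{ij}$ are positive and
$\sum_{ij\in E(F)}y_{ij}=e_2(a)$. Let $a^{ij}$ be the list $a$ without $a_i,a_j$. The
coefficients of $Q$ satisfy
\begin{align*}
Q_3&\le e_3(a)-\sum_{ij}y_{ij}\,e_1(a^{ij}),\\
Q_4&\le e_4(a)-\sum_{ij}y_{ij}\,e_2(a^{ij})
+\sum_{\{ij,kl\}\text{ disjoint}}y_{ij}y_{kl}.
\end{align*}
For $\mu$ these are equalities. In \eqref{e:cluster}, the omitted terms are
nonnegative multiples of $(-1)^{|T|}\sum_H(-\beta)^{|H|}$, where $F[T]$ is connected,
$|T|\in\{3,4\}$, and $H$ runs over its connected spanning subgraphs. This expression
equals $-\beta^{|T|-1}$ times the Tutte polynomial of $F[T]$ at $(1,1-\beta)$, so it is
nonpositive.

Order the vertices by decreasing degree, so that $a_1\ge a_2\ge\cdots$. Put
$R=\sum_{i\ge3}a_i$. Then $e_1(a^{ij})\ge R$, whereas
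$e_3(a)=\sum_{i\ge3}a_i\,e_2(a_1,\dots,a_{i-1})<R\,e_2(a)$. So $Q_3<0$.

For $Q_4$ put $\pi_{ij}=y_{ij}/e_2(a)$, $\pi_i=\sum_j\pi_{ij}$, $x_i=a_i/e_1(a)$ and
\[
q_i=\frac{a_i(e_1(a)-a_i)}{e_2(a)}=\frac{2x_i(1-x_i)}{1-\sum_jx_j^2}.
\]
We have $e_4(a)\le e_2(a)^2/6$ and $e_2(a^{ij})\ge e_2(a)(1-q_i-q_j)$. The sum over
disjoint pairs equals $\frac12e_2(a)^2(1-\sum\pi_i^2+\sum\pi_{ij}^2)$. Therefore
\begin{equation}\label{e:Q4}
\frac{Q_4}{e_2(a)^2}\le-\frac13+\sum_i\Bigl(\pi_iq_i-\frac{\pi_i^2}2\Bigr)
+\frac12\max\pi_{ij}
\le-\frac13+\frac12\sum_iq_i^2+\frac12\max\pi_{ij}.
\end{equation}
Now let the number $e$ of edges tend to infinity. All estimates below are uniform in
$F$ and $s$.

First, $\max\pi_{ij}\to0$. In the first case $\pi_{ij}=1/e$. In the second, if
$n(1-s)\ge\frac18\log e$, use $\pi_{ij}\le1/e_2(a)\le1/\bigl(\binom n2(1-s)^2\bigr)$.
Otherwise $s\ge\frac12$, and $\pi_{ij}\le s^{-2n}/e\le\exp(4n(1-s))/e\le1/\sqrt e$.

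Next let $k=\lfloor e^{1/4}\rfloor$. Since $a_i/d_i$ is nondecreasing in $i$,
\[
\sum_{i\le k}x_i\le\sum_{i\le k}\frac{d_i}{2e}\le\frac{e+\binom k2}{2e}=\frac12+o(1).
\]
Also $x_i\le1/k$ for $i>k$. Hence $\sum x_i^2\le\frac14+o(1)$. As
$x(1-x)^2\le\frac4{27}$ on $[0,1]$, we also get
$\sum x_i^2(1-x_i)^2\le\frac2{27}+o(1)$. Thus $\sum q_i^2\le\frac{128}{243}+o(1)$, and
the right side of \eqref{e:Q4} is at most $-\frac{17}{243}+o(1)$.
\end{proof}

\begin{lemma}\label{l:small}
Let $\eta>0$ and $2\in I\subseteq\{2,\dots,n\}$. Consider a sequence of graphons $W$
with $\|W-p\|\to0$. Suppose that $X=\{x:|T_1W(x)-p^e|>\eta\}$ has positive measure and
that $\Lambda_k=o(|X|^k)$ for $k\in I$. Then some $(U,S)\in[0,1]^2$ with $S\ne p$
satisfies $P_k=0$ for all $k\in I$.
\end{lemma}

\begin{proof}
Split $X$ according to the value of $D$ into a slowly growing number of parts, and keep
the largest. Along a subsequence we may thus assume that $D\to S$ uniformly on $X$,
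while still $\Lambda_k=o(|X|^k)$ for $k\in I$. By \eqref{e:T1}, $T_1W\to g(S)$
uniformly on $X$. So $S\ne p$.

For $|\phi|\le1$ put $f_\phi=\phi1_X/|X|-\EE_X\phi$. This function has mean zero and is
bounded by $2/|X|$. Hence $\ell_2(f_\phi,f_{\phi'})=o(1)$ uniformly in $\phi,\phi'$.
This says that
\begin{equation}\label{e:XX}
T_2W-(2g(S)-p^e)\quad\text{has norm $o(1)$ on }X\times X.
\end{equation}
Since $T_2W\ge0$ and $g(0)=0$, it follows that $S>0$.

Next let $|\chi|\le1$ and $f=\chi-\int\chi$. Replacing the edges not at the root $x$ by
$p$ gives
\[
\int T_2W(x,y)f(y)\,dy=\frac{g'(D(x))}{n-1}\int(W(x,y)-D(x))\chi(y)\,dy+o(1).
\]
Multiply by $\phi(x)$ and average over $X$. The left side becomes
$\ell_2(f_\phi,f)+\ell_1(f)\,\EE_X\phi$, which is $o(1)$ uniformly. As $g'(S)>0$, we
conclude that $W-S$ has norm $o(1)$ on $X\times[0,1]$.

By the counting lemma, on $X\times X$ the kernel $T_2W$ is now within $o(1)$ in norm
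of $aW+a'$, for constants $a>0$ and $a'$ depending on $S$. By \eqref{e:XX} there is a
constant $U$ such that $W-U$ has norm $o(1)$ on $X\times X$. Necessarily $U\in[0,1]$.
The counting lemma now gives $\EE_{X^j}T_jW\to\psi_j(U,S)$ for every $j$. Taking
$\phi=1$, we get $\binom nk\ell_k(f_\phi)\to P_k$. For $k\in I$ this limit is zero.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Suppose first that $e\ge2$. By (F3), $\kappa\le n$. The equation $P_2=0$ is linear in
$U$, and for $S$ near $p$ its solution is near $p$. So $\kappa\ge3$.

\paragraph{Upper bounds.}
Let $\err(W)\le\delta$. The function $\err$ is continuous in the cut distance, and the
space of graphons is compact \cite{L}. So (F2) shows that $\|W-p\|\to0$ as
$\delta\to0$. By Lemma~\ref{l:levels}, $\Lambda_k=O(\delta)$ for $k\notin\cK$.

In case (i) this holds for every $k$. Splitting test functions into constants and
mean-zero parts gives $\|T_2W-p^e\|=O(\delta)$. Proposition~\ref{p:local}(a) with
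$u=0$ yields $\|W-p\|=O(\delta)$.

In case (ii) put $h=T_1W-T_0W$. The same splitting gives
\begin{equation}\label{e:add}
\Bigl\|\Psi_W-p^e-\sum_{i=1}^nh(x_i)\Bigr\|=O(\delta).
\end{equation}
Take $\eta$ from Proposition~\ref{p:local} and let $X=\{x:|T_1W(x)-p^e|>\eta/n\}$.
Then $|X|=O(\delta^{1/\kappa})$. Otherwise Lemma~\ref{l:small} with
$I=\{2,\dots,\kappa\}$ would apply along a sequence with $\delta\to0$, contradicting
the definition of $\kappa$.

Let $W_Y$ be the restriction of $W$ to $Y=X^c$ with normalized measure. Since
$|Y|\ge\frac12$ for small $\delta$, the estimate \eqref{e:add} also holds on $Y^n$.
Put $u=h+\frac{n-2}2\EE_Yh$ on $Y$. Then
\[
\|T_2W_Y-p^e-u\oplus u\|=O(\delta),\qquad \Lambda_3(W_Y)=O(\delta),\qquad
T_0W_Y=p^e+O(\delta+|X|).
\]
For small $\delta$ we also have $\|u\|_\infty\le\eta$ and $\|W_Y-p\|\le\eta$. Since
$\mu_3\ne0$, Proposition~\ref{p:local}(b) gives $\varepsilon=O(\delta^{1/3})$.
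Part (a) then gives
\[
\|W-p\|=O(\delta^{1/3}+|X|)=O(\delta^{1/\kappa}).
\]

\paragraph{Lower bounds.}
For (i), use constant graphons close to $p$. For (ii), choose $(U,S)\in[0,1]^2$ with
$S\ne p$ and $P_2=\dots=P_{\kappa-1}=0$. Then $P(x)=p^e+P_1x+O(x^\kappa)$, where $P_1$
has the sign of $S-p$.

Let $|X|=\theta$ be small, and let $c=(p^e/P(\theta))^{1/e}$. Let $W$ equal $cU$, $cS$
or $cp$ according as two, one or none of its arguments lie in $X$. This is a graphon:
if $S>p$ then $c<1$, and if $S<p$ then $U<p<1$ by \eqref{e:beta}, while $c\to1$. For
mean-zero $f$ we have $t_W(1+tf)=c^eP(\theta+t\int_Xf)$. By \eqref{e:taylor},
\[
\Lambda_0=0,\qquad\Lambda_1=\Theta(\theta),\qquad
\Lambda_k=O\bigl(\theta^k|P^{(k)}(\theta)|\bigr)=O(\theta^\kappa)\quad(k\ge2).
\]
So $\err(W)=O(\theta^\kappa)$ by Lemma~\ref{l:levels}. The counting lemma gives
$\|W-p\|\ge\Lambda_1/C$, which has order $\theta$. This proves (ii).

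\paragraph{Values of $\kappa$.}
Suppose that $S\ne p$ and $P_2=P_3=0$. By Lemma~\ref{l:sign}, $1<s\le1/p$. As $s\to1$,
equations \eqref{e:cluster} and \eqref{e:beta} give
$p^{-e}P_3=(\mu_3+o(1))(s-1)^3\ne0$. So $\kappa=3$ for $p$ near $1$.

For a clique, $\psi_3\psi_1^3=\psi_0\psi_2^3$. Substituting $\psi_k=p^e(1+kz)$ with
$z>0$ gives $z^3(2+3z)=0$, which is impossible.

Let $F$ be $d$-regular, and put $w=s^d$ and $z=w-1>0$. By \eqref{e:beta},
$(z/w)^2=\beta d/(n-1)\le d/(n-1)$. Dropping the negative triangle terms in
\eqref{e:cluster} gives
\[
p^{-e}P_3\le n(n-1)z^3\Bigl(\frac{(n-1)(d-1)}{2d}\cdot\frac zw-\frac{n-2}3\Bigr),
\]
with equality if $F$ is triangle-free. Since $(n-1)(d-1)/d\le n-2$, the right side is
negative when $z/w<\frac23$. This covers $d<\frac49(n-1)$.

For $K_{5,5}$ the only solution is $z/w=20/27$, that is, $w=27/7$ and $\beta=80/81$.
Here $U<S$, so the solution lies in $[0,1]^2$ exactly when $p^5\le7/27$. Finally,
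\[
p^{-e}\psi_4=w^4\,\frac{10+100\cdot81^{-3}+100\cdot81^{-4}}{210}<11<1+4z,
\]
so $P_4\ne0$. This completes the proof of Theorem~\ref{t:main}. \qed

\begin{corollary}\label{c:lab}
Let $e\ge2$, $r=m$ and $0<p<1$. Suppose that the unsymmetrized function
$\prod_{ij\in E(F)}W(x_i,x_j)-p^e$ has integral at most $\delta$ in modulus over every
product of disjoint sets of measures $\alpha_1,\dots,\alpha_m$. Then
$\|W-p\|_\square=O(\delta^{1/\kappa})$.
\end{corollary}

\begin{proof}
Let $\int f=0$ and $|f|\le1$, and integrate the function against
$\prod_i(1+t_if(x_i))$. The result is a multi-affine polynomial in $t$. As in
Lemma~\ref{l:levels}, it is $O(\delta)$ on a fixed neighbourhood of $0$ in the
hyperplane $\sum\alpha_it_i=0$. A multi-affine polynomial vanishing on this hyperplane
is a scalar multiple of $\sum\alpha_it_i$. Hence all coefficients of degree other than
$1$ are $O(\delta)$. Setting all $t_i$ equal gives $\Lambda_k=O(\delta)$ for $k\ne1$.
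Now apply Lemma~\ref{l:levels} and Theorem~\ref{t:main}(ii) to the balanced profile.
\end{proof}

\section{Two classes: proof of Theorem~\ref{t:two}}

\subsection{Bad indices}

Put $a=1-\alpha$, $b=\alpha$, $c=m_1a-m_2b$ and $\Delta=a-b$. Let
\[
R(t)=\sum_kR_kt^k=(1+at)^{m_1}(1-bt)^{m_2}.
\]
Then $\cK=\{k\in[m]:R_k=0\}$, and $m\notin\cK$. The identity
$(1+at)(1-bt)R'=(c-mabt)R$ gives
\begin{equation}\label{e:rec}
(k+1)R_{k+1}=(c-k\Delta)R_k-ab(m-k+1)R_{k-1}.
\end{equation}
We have $R_1=c$ and $2R_2=c(c-\Delta)-abm=c^2-m_1a^2-m_2b^2$. So $1\in\cK$ means
$\alpha=m_1/m$, and $2\in\cK$ is the equation in (E2).

\begin{lemma}\label{l:bad}
The set $\cK$ contains no two consecutive integers. It contains $\{1,3\}$ only for the
bisection. It contains $\{2,4\}$ exactly when $m_1=m_2=3$ and
$\alpha=(5\pm\sqrt5)/10$.
\end{lemma}

\begin{proof}
Two consecutive zeros would propagate down to $R_0=0$ by \eqref{e:rec}. Hence
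$k-1,k+1\in\cK$ implies $c=k\Delta$. For $\{1,3\}$ this gives $c=\Delta=0$, which is
the bisection.

For $\{2,4\}$ the conditions are $m\ge4$, $c=3\Delta$ and $6\Delta^2=abm$. With
$x=m_1-3$ and $y=m_2-3$, the equation $c=3\Delta$ reads $ax=by$. If $x=y=0$, what
remains is $5\alpha^2-5\alpha+1=0$, as claimed.

Otherwise $x,y$ are nonzero with the same sign, and $6(x-y)^2=xy(x+y+6)$. This fails
for $x=y=-1$, the only negative possibility. If $x\ge y>0$, comparing $6x^2$ with
$x^2y$ shows that $y\le5$. As a quadratic in $x$, the equation has discriminant
$y^2(y^2+60y+180)$. For $y=1,\dots,5$ the second factor is $241,304,369,436,505$, and
none of these is a square. The case $y\ge x>0$ is symmetric.
\end{proof}

\subsection{The exceptions}

Let $\sigma$ take the values $\pm1$ on the two halves of $[0,1]$. For (E1) use the known
example $W=p+\epsilon(\sigma\oplus\sigma)$, which has $\Lambda_0=\Lambda_2=0$.

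For (E2) and (E3) use $W=q(1+J\sigma(x)\sigma(y))$ with $J\ne0$, as \cite{WWY} did for
the triangle. Let $\partial H$ be the set of odd-degree vertices of $H$. For mean-zero
$f$,
\begin{equation}\label{e:ising}
t_W(1+tf)=q^e\sum_{H\subseteq E(F)}J^{|H|}\Bigl(t\int f\sigma\Bigr)^{|\partial H|}.
\end{equation}
Choose $q$ so that $T_0W=p^e$. For small $J$ this $W$ is a nonconstant graphon. The set
$\partial H$ meets each component of $F$ in an even number of vertices. So the only
possible nonzero levels are $2$ in (E2), and $2$ and $4$ in (E3). By
Lemmas~\ref{l:levels} and~\ref{l:bad}, $\err(W)=0$.

\begin{remark}\label{r:needed}
Let $F=K_{1,4}$, $(m_1,m_2)=(4,1)$ and $\alpha=1/5$, so that $4\in\cK$. The quadratic
coefficient in \eqref{e:ising} is a multiple of $4J+6J^2$. Hence
$W=p(1-\frac23\sigma(x)\sigma(y))$ passes the test, and it is a graphon for $p\le3/5$.
By Theorem~\ref{t:two} the same test is forcing for $p$ near $1$. So forcing can depend
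on $p$.

If $n=3$, the bisection fails for every $p\in(0,1)$. Indeed, $1,3\in\cK$. For small
$\tau$ and small mean-zero $u\ne0$, the model $W_u$ of Section~\ref{s:local} is a
nonconstant graphon with $\Lambda_0=\Lambda_2=0$.
\end{remark}

\subsection{Blocks}

Call a symmetric $j\times j$ matrix $B$ a \emph{block} of a kernel $W$ if, for every
$\epsilon>0$, there are sets $X_1,\dots,X_j$ of positive measure such that $W-B_{il}$
has norm at most $\epsilon$ on $X_i\times X_l$ for all $i,l$, including $i=l$.
Principal submatrices of blocks are blocks. The next lemma is a standard way to reach
the diagonal; compare \cite{J11}.

\begin{lemma}\label{l:block}
For almost every $(x_1,\dots,x_j)$ there is a block with $B_{il}=W(x_i,x_l)$ for all
$i\ne l$.
\end{lemma}

\begin{proof}
We may assume that $W$ is a graphon. Every graphon is within $\epsilon$ of a constant,
in the norm on $X\times X$, for some set $X$ of measure at least $c(\epsilon)>0$. To
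see this, apply the regularity lemma, Tur\'an's theorem and Ramsey's theorem. They give
many equal parts that are pairwise regular with nearly equal densities, and we take
their union.

Suppose that all $(x_i,x_l)$ with $i\ne l$ are Lebesgue points of $W$. Choose intervals
$I_i\ni x_i$ such that $|W-W(x_i,x_l)|$ has mean at most $\epsilon c(\epsilon)^2$ on
$I_i\times I_l$ for $i\ne l$. Apply the first paragraph inside each $I_i$ to get $X_i$.
Finally let $\epsilon\to0$ along a sequence on which the diagonal constants converge.
\end{proof}

\subsection{Forcing at high density}

Suppose that the forcing assertions of Theorem~\ref{t:two} fail for $F$. Then there is
a sequence of densities $p\to1$, of profiles asserted to be forcing, and of nonconstant
graphons $W$ passing the tests. We may assume that $\cK$ is the same throughout. By
Lemma~\ref{l:levels}, $T_0W=p^e$ and $\Lambda_k=0$ for $k\in[n]\setminus\cK$. Since
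$T_0W\le\int W$, we have $\|1-W\|_1\to0$.

\paragraph{Case A: $2\notin\cK$.}
We apply Sections~\ref{s:local} and~\ref{s:small} at density $1$. As $\Lambda_2=0$, we
have $T_2W=1+u\oplus u$ with $u=T_1W-(1+T_0W)/2$. If $1\notin\cK$, then $u$ is a
constant tending to $0$. Proposition~\ref{p:local}(a) then makes $W$ constant, a
contradiction.

If $1\in\cK$, then $e\ge2$. Let $k=3$ if the profile is not the bisection. For the
bisection, where $e\ge N_0$ and $3\in\cK$, let $k=4$. By Lemma~\ref{l:bad},
$k\notin\cK$. Suppose that $\|T_1W-1\|_\infty$ does not tend to $0$. Then
Lemma~\ref{l:small} with $I=\{2,k\}$ gives $S<1$ with $P_2=P_k=0$, contrary to
Lemma~\ref{l:sign}. So $\|u\|_\infty\to0$. Since $\mu_k\ne0$,
Proposition~\ref{p:local}(b) gives $\varepsilon=0$. By (a), $W$ is constant, again a
contradiction.

\paragraph{Case B: $2\in\cK$.}
Now $n\ge4$ and $1,3\notin\cK$. If $4\notin\cK$, put $k=4$. Otherwise, by
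Lemma~\ref{l:bad} and the exclusion of (E3), $n=m=6$ and all components of $F$ have
even order; put $k=6$. In either case $\Lambda_1=\Lambda_3=\Lambda_k=0$. For any
constant $q>0$, with $G=W/q-1$ and $\int f=0$,
\begin{equation}\label{e:expand}
\binom njq^{-e}\ell_j(f)=\sum_{H\subseteq E(F)}\ \sum_{T\subseteq V(H),\,|T|=j}
\int\prod_{il\in H}G(x_i,x_l)\prod_{i\in T}f(x_i).
\end{equation}

\emph{We first show that $\|1-W\|_\infty\to0$.} Otherwise, along a subsequence, there
are sets $X$ with $\EE_{X^2}(1-W)\ge c_0>0$. For example, take two short intervals of
equal length around the coordinates of a suitable Lebesgue point. Use \eqref{e:expand}
with $q=1$ and $f=1_X/|X|-1$, and expand each factor $f$.

Since $D\ge T_1W=p^e$ almost everywhere, every term in which a vertex of $H$ is
integrated against Lebesgue measure tends to $0$. What remains is
$\sum_{|V(H)|=j}\EE_{X^j}\prod_HG$. If $F$ is a matching, then for $j=k$ this has
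modulus at least $c_0^{k/2}$. Otherwise take $j=3$. Each two-edge path contributes the
same amount, which is at least $c_0^2$. Each triangle contributes at most that amount
in modulus, and there are at least three times as many paths as triangles. So the sum
is at least $\frac23c_0^2$. Both cases contradict $\ell_j(f)=0$.

\emph{We next find a suitable block.} Take $q=\int W$, and let $M=\|G\|_\infty$, so
that $0<M\to0$. The function $q^{-e}T_1W=1+\frac{2e}nG_1+O(M^2)$ is constant, and
$\int G_1=0$. Hence $\|G_1\|_\infty=O(M^2)$. The integral of
\[
G(x_1,x_3)-G(x_1,x_4)-G(x_2,x_3)+G(x_2,x_4)
\]
over $x_2,x_4$ is therefore $G(x_1,x_3)+O(M^2)$. So the displayed expression exceeds
$M/3$ in modulus on a set of positive measure. For a corresponding block $B$ of $G$, it
equals $-2(J_{13}-J_{14}-J_{23}+J_{24})$, where $J_{il}=(B_{ii}+B_{ll}-2B_{il})/4$.
Thus $G$ has a $2\times2$ block, indexed by signs, of the form
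\[
G^*(\sigma,\sigma')=g_0+h(\sigma+\sigma')+J\sigma\sigma',
\qquad |g_0|,|h|\le M,\quad M/24\le|J|\le M.
\]
Use $f=\frac12(1_{X_+}/|X_+|-1_{X_-}/|X_-|)$ in \eqref{e:expand}, and let the error
$\epsilon$ in the definition of a block tend to $0$. As $\|f\|_1\le1$, each term has
modulus at most $M^{|H|}$. A term with $T=V(H)$ tends to
$\EE\prod_{i\in T}\sigma_i\prod_{il\in H}G^*(\sigma_i,\sigma_l)$, where the $\sigma_i$
are independent uniform signs. There are three possibilities.

\emph{$F$ has a matching with $k/2$ edges.} For $j=k$, each such matching contributes
$J^{k/2}$, and all other terms are $O(M^{k/2+1})$. This contradicts $\ell_k(f)=0$.

\emph{There is no such matching and $k=4$.} Then the edges of $F$ form a star with at
least three edges. For $j=4$, each three-edge substar contributes
$\EE\,\sigma(h+J\sigma)^3=J(J^2+3h^2)$. All other terms are $O(M^4)$, a contradiction.

\emph{There is no such matching and $k=6$.} Then $F$ contains a two-edge path. For
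$j=3$, each such path contributes $2hJ$. All other terms are $O(M^3)$; for two disjoint
edges this uses $G_1=O(M^2)$. Hence $h=O(M^2)$. The equation $\ell_6(f)=0$ gives
\[
\EE\prod_{i=1}^6\sigma_i\prod_{il\in E(F)}
\bigl(1+g_0+h\sigma_i+h\sigma_l+J\sigma_i\sigma_l\bigr)=0.
\]
A nonzero term with $v\ge1$ factors $h$ and $v'$ factors $J$ has $v$ even and
$v+2v'\ge6$. It is therefore $O(M^{2v+v'})=O(M^6)$. The terms without $h$ sum to
\[
\sum_{\partial H=[6]}J^{|H|}(1+g_0)^{e-|H|}.
\]
Such sets $H$ exist because all components have even order. A smallest one is a forest,
so it has at most five edges. The sum therefore has modulus at least a constant times
$M^5$. This last contradiction proves Theorem~\ref{t:two}. \qed

\section{Cliques: proof of Theorem~\ref{t:clique}}

\begin{lemma}\label{l:top}
Let $F=K_m$ with $m\ge3$. If a graphon $W$ has $T_0W>0$ and
$\Lambda_{m-1}=\Lambda_m=0$, then $W$ is constant.
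\end{lemma}

\begin{proof}
For a $j\times j$ block $B$ put
\[
Z_B(z)=\sum_{\phi:[m]\to[j]}\ \prod_{i<l}B_{\phi(i)\phi(l)}\prod_iz_{\phi(i)}.
\]
This is a limit of the forms $t_W(\sum_iz_i1_{X_i}/|X_i|)$. By \eqref{e:taylor} it has
degree at most $m-2$ on the hyperplane $\sum z_i=1$. Equivalently, $(\sum z_i)^2$
divides $Z_B$.

We claim that a block
$B=\left(\begin{smallmatrix}U&S\\S&V\end{smallmatrix}\right)$ with $V>0$ has $U=V=S$.
If $S=0$, then $Z_B=U^ez_1^m+V^ez_2^m$. If $U=0$, then $Z_B$ is $z_2^{m-1}$ times a
nonzero linear form. Neither is divisible by $(z_1+z_2)^2$. So $U,S>0$. With
$\gamma=UV/S^2$,
\[
Z_B(z,1)=V^eH_m\bigl(-(S/V)^{m-1}z\bigr),\qquad
H_m(t)=\sum_k\binom mk\gamma^{\binom k2}(-t)^k.
\]

Suppose that $\gamma<1$. We use the classical fact that $H_m$ then has $m$ positive
roots $t_1<\dots<t_m$ with $t_i<\gamma t_{i+1}$. It follows by induction from
$H_{m+1}(t)=H_m(t)-tH_m(\gamma t)$. Indeed, $H_{m+1}$ has sign $(-1)^i$ at both $t_i$
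and $t_i/\gamma$. So it has a root in $(0,t_1)$, in each $(t_i/\gamma,t_{i+1})$, and in
$(t_m/\gamma,\infty)$. Thus all roots of $H_m$ are simple, a contradiction.

Suppose that $\gamma>1$. The Lee--Yang theorem \cite{LY} says that, for $0<\xi<1$, all
roots of $\sum_k\binom mk\xi^{k(m-k)}z^k$ lie on the unit circle. For
$\xi=\gamma^{-1/2}$, the equation $Z_B(-1,1)=0$ says that $-(U/V)^{(m-1)/2}$ is a root.
So $U=V>S$, and $B$ has the form $q(1+J\sigma\sigma')$ with $J>0$. By \eqref{e:ising},
$Z_B$ then has degree $2\lfloor m/2\rfloor\ge m-1$ on $z_1+z_2=1$, a contradiction.

Hence $\gamma=1$ and $H_m=(1-t)^m$. This forces $S=V$ and then $U=V$, proving the
claim.

Now take a generic tuple $(x_1,\dots,x_{m+2})$ with $\Psi_W(x_1,\dots,x_m)>0$, and its
block from Lemma~\ref{l:block}. One of the first $m$ diagonal entries is positive.
Otherwise the corresponding $m\times m$ block would have $Z_B$ equal to a nonzero
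multiple of $z_1\cdots z_m$. By the claim, all diagonal entries are then equal and
positive, and so all entries are equal. In particular
$W(x_{m+1},x_{m+2})=W(x_1,x_2)$. By Fubini's theorem, $W$ is constant.
\end{proof}

To prove Theorem~\ref{t:clique}, let a nonconstant graphon $W$ pass a non-bisection
test. Since $m\notin\cK$, Lemmas~\ref{l:levels} and~\ref{l:top} give $m-1\in\cK$. This
means $m_1/a=m_2/b$. So $a=m_1/m$, $b=m_2/m$ and $c=m_1-m_2$. As the profile is not the
bisection, $c\ne0$ and $1\notin\cK$.

If also $2\notin\cK$, then $T_2W=p^e$. Li and Liu \cite[Theorem~1.1]{LL} proved that a
graphon whose edge-rooted $K_m$-density is a positive constant is itself constant.
Hence $2\in\cK$.

The equation $c(c-\Delta)=abm$ now reads $(m-1)c^2=m_1m_2$, that is,
$(4m-3)c^2=m^2$. Since $16m^2\equiv9\pmod{4m-3}$, the number $4m-3$ divides $9$. So
$m=3$ and $\alpha=m_2/3$. This is the stated exception, and it is not forcing by (E2).
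\qed

\end{document}
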